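\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{rsc}{Refined Slippery Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\den}{den}

\title{Ping-pong, extremal rotation numbers,\\ and the Refined Slippery Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

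\begin{document}
\maketitle

\begin{abstract}
Let $R(w;r,s)$ be the largest rotation number of a positive word $w$ in two lifted circle homeomorphisms with rotation numbers $r$ and $s$. Calegari and Walker conjectured that if $w$ has $2m$ syllables and $R(w;r,s)$ has denominator $q$, then $R(w;r,s)$ exceeds the value given by translations by at most $m/q$. We disprove this conjecture, and for every pair $(r,s)$ we compute the least constant $C$ for which the bound $Cm/q$ is true. The conjectured bound holds at $(r,s)$ exactly when the reciprocals of the denominators of $r$ and $s$ add up to at least $1/2$. When $r$ and $s$ are both irrational, no constant works.

The counterexamples come from words whose rotation number is maximized by a single ping-pong configuration.
\end{abstract}

\section{Introduction}

Let $\Homeo_\Z(\R)$ be the group of homeomorphisms of the line that commute with integer translations, and let $\rot:\Homeo_\Z(\R)\to\R$ be the real-valued rotation number. For a word $w$ in two letters $a,b$ and real numbers $r,s$, set
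\[
R(w;r,s)=\sup\{\rot w(f,g) : f,g\in\Homeo_\Z(\R),\ \rot f=r,\ \rot g=s\}.
\]
These functions record how the rotation numbers of the generators constrain an action of a free group on the circle. The case $w=ab$ governs the existence of transverse foliations on Seifert fibered spaces. There a formula was conjectured by Jankins and Neumann \cite{JN} and proved by Naimi \cite{Naimi}. The general theory is due to Calegari and Walker \cite{CW}, who named the graphs of these functions \emph{ziggurats}. It has since been applied to the rigidity of surface group actions \cite{Mann}. The self-similarity of ziggurats is studied in \cite{Gordenko,Chowdhury}, and a counterpart for foliations of 3-manifolds in \cite{MZ}.

In this paper, a \emph{positive word} is a word that can be cyclically permuted to the form
\[
a^{k_1}b^{l_1}\cdots a^{k_m}b^{l_m},\qquad m\ge1,\quad k_j,l_j\ge1.
\]
We write $m(w)=m$, $h_a(w)=\sum k_j$ and $h_b(w)=\sum l_j$. If $f$ and $g$ are translations, then $w(f,g)$ has rotation number $h_a(w)r+h_b(w)s$. The advantage of nonlinear actions is therefore measured by the \emph{excess}
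\[
E(w;r,s)=R(w;r,s)-h_a(w)r-h_b(w)s.
\]
The Milnor--Wood inequality gives $0\le E(w;r,s)\le m(w)$, see \cite[Lemma 2.11]{CW}. Calegari and Walker proposed that much more is true when $R(w;r,s)$ has a large denominator.

\begin{rsc}[{\cite[\S3]{CW}}]
If $w$ is positive and $R(w;r,s)=p/q$ in lowest terms, then
\[
E(w;r,s)\le \frac{m(w)}{q}.
\]
\end{rsc}

In other words, an extremal action in which $w$ has a long periodic orbit should be nearly linear. For $w=ab$ the inequality can be read off from the Jankins--Neumann formula. It is a quantitative form of the Slippery Conjecture of \cite{CW}, which concerns the limits from below of $R(w;\cdot,\cdot)$ for a fixed word $w$.

\subsection*{Statement of results.}

The Refined Slippery Conjecture is false, and there is a counterexample that can be verified by hand.

\begin{theorem}\label{thm:example}
Let $w=(ab)^{20}(a^4b^4)^4$. Then $R(w;\frac15,\frac15)=\frac{53}2$. Hence $E(w;\frac15,\frac15)=\frac{121}{10}$, while $m(w)/q=12$.
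\end{theorem}

Our main result replaces the conjecture by a sharp inequality at every point of the plane. Write $\den(r)$ for the denominator of $r$ in lowest terms, with $\den(r)=\infty$ if $r$ is irrational, and put
\[
\delta(r,s)=\frac1{\den(r)}+\frac1{\den(s)}.
\]
Let $C(r,s)\in[0,\infty]$ be the supremum of $q\,E(w;r,s)/m(w)$ over all positive words $w$ for which $R(w;r,s)$ is rational, where $q$ is its denominator. The conjecture says that $C(r,s)\le1$ everywhere.

\begin{theorem}[The best constant]\label{thm:main}
For all $r,s\in\R$,
\[
C(r,s)=\sup_{d=1,2,3,\dots} d\,\big(1-(d-1)\,\delta(r,s)\big).
\]
\end{theorem}

Thus $C(r,s)$ is asymptotic to $1/(4\delta)$ as $\delta=\delta(r,s)$ tends to $0$, and it is infinite when $\delta=0$. Since $d(1-(d-1)\delta)=1+(d-1)(1-d\delta)$, we also find exactly where the conjecture is valid.

\begin{corollary}\label{cor:where}
The conjectured inequality holds at $(r,s)$ for all positive words if and only if $\delta(r,s)\ge\frac12$. This happens precisely when one of $r,s$ lies in $\frac12\Z$, or their denominators are, in some order, $(3,3)$, $(3,4)$, $(3,5)$, $(3,6)$ or $(4,4)$.
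\end{corollary}

\paragraph{Prescribed denominators.}
The lower bound in Theorem \ref{thm:main} follows from a sharp result for each individual $q$.

\begin{theorem}\label{thm:fixedq}
Let $q\ge1$, and suppose that $2(q-1)\,\delta(r,s)<1$. The supremum of $E(w;r,s)/m(w)$, over the positive words $w$ for which $R(w;r,s)$ is rational with denominator $q$, equals
\[
1-(q-1)\,\delta(r,s).
\]
\end{theorem}

When $r$ and $s$ are irrational, this supremum is $1$ for every $q$. So at such points, knowing the denominator does not improve the constant in the Milnor--Wood bound at all. Nor can the conjecture be repaired by replacing $m$ with any function that is $o(m^2)$:

\begin{theorem}\label{thm:quadratic}
For every $q\ge2$ there are a positive word $w$ with $m(w)=8q$ and rational numbers $r,s$ such that $R(w;r,s)$ has denominator $q$ and
\[
E(w;r,s)>\frac{m(w)^2}{32\,q}.
\]
\end{theorem}

Our words vary with $q$. For this reason they do not contradict the unrefined Slippery Conjecture, which we do not address.

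\paragraph{Isolating a ping-pong configuration.}
The strategy has a parallel in the work of Mann and Rivas on isolated circular orders \cite{MR}, continued in \cite{MMRT}. They observe that a ping-pong action is governed by the cyclic arrangement of finitely many intervals and the inclusions among their images, that these data survive perturbation, and that a few inequalities can single out one such arrangement. We do the same with inequalities between rotation numbers. The finite model for positive words in which we work is that of Calegari and Walker.

We combine two words. The first loses rotation number when the ping-pong domains alternate too often around the circle, and the second loses when they alternate too rarely. A product of suitable powers of the two is maximized by just one configuration. In that configuration the first word has a large excess and $q$ attracting fixed points on the circle. The second word is used to permute these points cyclically, which creates the denominator $q$ at a bounded cost.

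Section \ref{sec:background} recalls the finite model. The upper bound is proved in Section \ref{sec:upper}, and the examples are constructed in Section \ref{sec:isolating}. Section \ref{sec:best} passes to irrational parameters and completes the proofs.

\section{Background material}\label{sec:background}

Rotation number makes sense for any nondecreasing map $T:\R\to\R$ commuting with integer translations, continuous or not. The limit $\rot T=\lim T^n(x)/n$ exists and does not depend on $x$. It is monotone in $T$, and $\rot(ST)=\rot(TS)$. If $T(x)\le x+k$ for one point $x$ and an integer $k$, then $\rot T\le k$. Words act on the left, so their rightmost letter is applied first.

The following results will be needed only for irrational values of $r$ or $s$.

\begin{theorem}[Calegari--Walker \cite{CW}]\label{thm:CW}
Let $w$ be a positive word.
\begin{enumerate}[nosep,label=\roman*)]
\item $E(w;\cdot,\cdot)$ is $\Z^2$-periodic and is at most $m(w)$ (Lemmas 2.9 and 2.11).
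\item $R(w;\cdot,\cdot)$ is nondecreasing in each variable, and $R(w;r,s)\ge\limsup R(w;r_n,s_n)$ whenever $(r_n,s_n)\to(r,s)$ (Lemmas 3.3 and 2.14).
\item If $r$ is rational, then for every $s$ the number $R(w;r,s)$ is rational, with denominator at most $\den(r)$ (Lemma 3.4).
\item If $r$ and $s$ are rational, then $R(w;\cdot,\cdot)$ is constant on $[r,r+\epsilon)\times[s,s+\epsilon)$ for some $\epsilon>0$ (Theorem 3.7).
\end{enumerate}
\end{theorem}

\begin{convention}
Until the end of Section \ref{sec:isolating}, the numbers $r$ and $s$ are rational, with denominators $Q$ and $P$ respectively, and $\delta=1/Q+1/P$.
\end{convention}

\paragraph{Configurations.}
A homeomorphism with rational rotation number has a periodic orbit on the circle. For positive words, only the interleaving of two such orbits matters.

\begin{definition}
A \emph{configuration} is a pair of disjoint subsets $X=\{x_i\}_{i\in\Z}$ and $Y=\{y_j\}_{j\in\Z}$ of $\R$, each listed in increasing order, with $x_{i+Q}=x_i+1$ and $y_{j+P}=y_j+1$. We identify configurations that differ by an element of $\Homeo_\Z(\R)$, so there are finitely many. The \emph{step maps} of a configuration are
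\[
A(t)=x_{i+Qr}\ \text{ for } t\in(x_{i-1},x_i],\qquad
B(t)=y_{j+Ps}\ \text{ for } t\in(y_{j-1},y_j].
\]
\end{definition}

Step maps are not homeomorphisms, but ping-pong reproduces their dynamics in a stable way; compare \cite[Theorem 3.2]{CW} and \cite[\S4]{MR}.

\begin{lemma}[Ping-pong realization]\label{lem:pingpong}
For each configuration there is a nonempty open set of pairs $(f,g)$ in $\Homeo_\Z(\R)^2$ such that $\rot f=r$, $\rot g=s$, and $\rot w(f,g)=\rot w(A,B)$ for every positive word $w$.
\end{lemma}

\begin{proof}
Take $\epsilon>0$ such that distinct points of $X\cup Y$ are more than $3\epsilon$ apart, and put $D(t)=[t-\epsilon,t+\epsilon]$. The intervals $[x_{i-1}+2\epsilon,\,x_i+\epsilon]$ are disjoint, so some $f\in\Homeo_\Z(\R)$ sends the $i$th of them into the interior of $D(x_{i+Qr})$ for every $i$. This is an open condition on $f$. Choose $g$ in the same way using $Y$. Then
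\[
f(D(t))\subset D(A(t))\quad\text{and}\quad g(D(t))\subset D(B(t))\qquad\text{for all } t\in X\cup Y.
\]
Consequently any composition of copies of $f$ and $g$ is within $\epsilon$, on $X\cup Y$, of the corresponding composition of $A$ and $B$. All the assertions follow.
\end{proof}

The next statement is \cite[Theorem 3.2 and Lemma 3.5]{CW}. We give the short proof in our notation.

\begin{proposition}\label{prop:model}
For positive $w$, the number $R(w;r,s)$ is the maximum of $\rot w(A,B)$ over all configurations.
\end{proposition}

\begin{proof}
Lemma \ref{lem:pingpong} gives one inequality. For the other, let $\rot f=r$ and $\rot g=s$, and let $X$ and $Y$ be the lifts to $\R$ of periodic orbits of $f$ and $g$. The associated step maps satisfy $f\le A$ and $g\le B$, so $\rot w(f,g)\le\rot w(A,B)$.

If $X$ meets $Y$, replace $X$ by $X-\epsilon$, where $\epsilon$ is less than the distance between any two distinct points of $X\cup Y$. This gives a configuration, with step maps $A'(t)=A(t+\epsilon)-\epsilon$ and $B$. Since $B(x-\epsilon)=B(x)$ for $x\in X$, we have $B^l(A')^k(t)=B^lA^k(t+\epsilon)\ge B^lA^k(t)$ for all $k,l\ge1$. Hence $\rot w(A',B)\ge\rot w(A,B)$.
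\end{proof}

\paragraph{Blocks and shift sequences.}
A \emph{block} of a configuration is a maximal run of consecutive points of $X\cup Y$ that all lie in $X$, or all lie in $Y$. We label the blocks from left to right as
\[
\dots,\ X_0,\ Y_0,\ X_1,\ Y_1,\ \dots
\]
The \emph{degree} of the configuration is the integer $N$ with $X_{i+N}=X_i+1$. It satisfies $1\le N\le\min(Q,P)$.

For $\alpha\in\Z$, define $\phi_\alpha:\Z\to\Z$ as follows: if $x_t$ is the first point of $X_i$, then $X_{\phi_\alpha(i)}$ is the block containing $x_{t+\alpha}$. Define $\psi_\beta$ in the same way using $Y$, and set
\[
T_{\alpha,\beta}(i)=\psi_\beta(\phi_\alpha(i))+1.
\]
These maps are nondecreasing and commute with $i\mapsto i+N$. For any such map $T$ of $\Z$, we normalize the rotation number as $\rot T=\lim T^n(0)/(nN)$.

\begin{definition}
A \emph{shift sequence} of length $m$ is a list $\sigma=((\alpha_1,\beta_1),\dots,(\alpha_m,\beta_m))$ of pairs of integers, of arbitrary signs. We put
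\[
T_\sigma=T_{\alpha_m,\beta_m}\circ\dots\circ T_{\alpha_1,\beta_1},\qquad
L(\sigma)=\sum_{j=1}^m\Big(\frac{\alpha_j}Q+\frac{\beta_j}P\Big),
\]
and let $R(\sigma)$ be the maximum of $\rot T_\sigma$ over all configurations.
\end{definition}

\begin{lemma}\label{lem:dictionary}
Let $w=b^{l_m}a^{k_m}\cdots b^{l_1}a^{k_1}$ with all $k_j,l_j\ge1$. Let $\sigma$ be a shift sequence with $\alpha_j\equiv k_jQr \pmod Q$ and $\beta_j\equiv l_jPs\pmod P$. Then
\[
R(w;r,s)-R(\sigma)\in\Z\qquad\text{and}\qquad E(w;r,s)=R(\sigma)-L(\sigma).
\]
Every shift sequence is related in this way to some positive word.
\end{lemma}

\begin{proof}
The first point of $X$ to the right of $Y_{i-1}$ is the first point of $X_i$. So $A^k$ sends $Y_{i-1}$ into $X_{\phi_\alpha(i)}$, where $\alpha=kQr$. Likewise $B^l$ sends $X_j$ into $Y_{\psi_\beta(j)}$, where $\beta=lPs$. Thus $B^lA^k$ sends $Y_{i-1}$ into $Y_{T_{\alpha,\beta}(i)-1}$.

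If the congruences are equalities, it follows that $\rot w(A,B)=\rot T_\sigma$ in every configuration. Then $R(w;r,s)=R(\sigma)$ by Proposition \ref{prop:model}, and $L(\sigma)=h_a(w)r+h_b(w)s$. Adding $Q$ to some $\alpha_j$, or $P$ to some $\beta_j$, adds $1$ to both $R(\sigma)$ and $L(\sigma)$. This gives the general case. The last assertion holds because $Qr$ is prime to $Q$ and $Ps$ is prime to $P$.
\end{proof}

Finally, we attach coordinates to blocks. If $x_t$ is the first point of $X_i$, put $\xi_i=t/Q$. If $y_t$ is the first point of $Y_i$, put $\eta_i=t/P$. Then $\xi_{i+N}=\xi_i+1$ and $\eta_{i+N}=\eta_i+1$, and
\begin{gather}
\xi_{i+1}-\xi_i=|X_i|/Q,\qquad \eta_{i+1}-\eta_i=|Y_i|/P,\label{eq:sizes}\\
\xi_{\phi_\alpha(i)}\le\xi_i+\alpha/Q,\qquad \eta_{\psi_\beta(i)}\le\eta_i+\beta/P.\label{eq:moves}
\end{gather}

\section{An upper bound for the excess}\label{sec:upper}

Write $\kappa_d(\delta)=d\,(1-(d-1)\delta)$. In this section we prove the following estimate.

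\begin{proposition}\label{prop:upper}
Let $\sigma$ be a shift sequence of length $m$. If $\rot T_\sigma=p/q$ in lowest terms in some configuration, then
\[
\frac pq-L(\sigma)\le\frac mq\,\max_{1\le d\le q}\kappa_d(\delta).
\]
\end{proposition}

We will follow a periodic orbit through the word, measuring its position by $\xi$ during powers of $a$ and by $\eta$ during powers of $b$. By \eqref{eq:moves}, it can only get ahead of the linear prediction when the coordinate is changed. The next lemma bounds what a set of $q$ points can gain from one change in each direction. Note that $\xi_{i+1}-\eta_i$ and $\xi_i-\eta_i$ depend only on $i$ modulo $N$.

\begin{lemma}[Change of coordinates]\label{lem:gain}
Let $I,J\subset\Z/N\Z$ both have $q\ge1$ elements. Then
\[
\Phi(I,J):=\sum_{i\in J}(\xi_{i+1}-\eta_i)-\sum_{i\in I}(\xi_i-\eta_i)\ \le\ \max_{1\le d\le q}\kappa_d(\delta).
\]
\end{lemma}

\begin{proof}
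Since $|I|=|J|$, there are $N$-periodic integer sequences $(c_i)$ and $(c_i')$ with
\[
c_i-c'_{i-1}=\mathbf 1_I(i),\qquad c_i-c_i'=\mathbf 1_J(i).
\]
Normalize them so that $\min c_i'=0$, and let $d=\max c_i$. All terms of both sequences lie in $[0,d]$. In each period, the interleaved sequence $\dots,c_0,c_0',c_1,c_1',\dots$ rises exactly $q$ times, by $1$ each time. Hence $1\le d\le q$. Summation by parts over one period, together with \eqref{eq:sizes}, gives
\begin{align*}
\Phi(I,J)&=\sum_i c_i\frac{|X_i|}Q-\sum_i c_i'\frac{|Y_i|}P
= d-\sum_i(d-c_i)\frac{|X_i|}Q-\sum_i c'_i\frac{|Y_i|}P\\
&\le d-\frac1Q\sum_i(d-c_i)-\frac1P\sum_i c_i'.
\end{align*}
It remains to see that both of the last two sums are at least $d(d-1)$. This is clear if $d=1$, so assume $d\ge2$.

Consecutive terms of $(c_i)$ differ by at most $1$, and so do consecutive terms of $(c_i')$. Choose $j$ with $c_j'=0$. Then $c_{j+1}\le1$ and $c_{j+N}\le1$. The list $c_{j+1},\dots,c_{j+N}$ reaches $d$, so it takes each of the values $1,\dots,d-1$ at least twice. Thus $\sum(d-c_i)\ge d(d-1)$.

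Next choose $k$ with $c_k=d$. The list $c'_k,\dots,c'_{k+N-1}$ begins and ends with terms that are at least $d-1$, and it reaches $0$. So it too takes each of the values $1,\dots,d-1$ at least twice, and $\sum c_i'\ge d(d-1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Choose a cycle of the map induced by $T_\sigma$ on $\Z/N\Z$, and let $O\subset\Z$ be its preimage. Then $T_\sigma$ restricts to an increasing bijection of $O$, so it moves every point of $O$ by the same number of places. That number is prime to the length of the cycle, and their ratio is $\rot T_\sigma$. Therefore the cycle has length $q$, each point moves by $p$ places, and
\begin{equation}\label{eq:total}
\sum_{i\in O\cap[0,N)}\big(\xi_{T_\sigma(i)}-\xi_i\big)=p.
\end{equation}

Consider one factor $T_{\alpha,\beta}$ of $T_\sigma$. For $i\in\Z$, put $j=\phi_\alpha(i)$ and $k=\psi_\beta(j)$, so that $T_{\alpha,\beta}(i)=k+1$. By \eqref{eq:moves},
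\begin{align*}
\xi_{k+1}-\xi_i&=(\xi_j-\xi_i)+(\eta_k-\eta_j)+(\xi_{k+1}-\eta_k)-(\xi_j-\eta_j)\\
&\le\frac\alpha Q+\frac\beta P+(\xi_{k+1}-\eta_k)-(\xi_j-\eta_j).
\end{align*}
Let $i$ run over the images of the $q$ points of $O\cap[0,N)$ under the preceding factors. As $T_\sigma$ permutes the cycle, the resulting indices $j$ are distinct modulo $N$, and so are the indices $k$. By Lemma \ref{lem:gain}, this factor contributes at most $q(\alpha/Q+\beta/P)+\max_{d\le q}\kappa_d(\delta)$ to the sum \eqref{eq:total}. Adding over the $m$ factors gives $p\le qL(\sigma)+m\max_{d\le q}\kappa_d(\delta)$.
\end{proof}

\begin{remark}
If $I=J=\Z/N\Z$, then $\Phi(I,J)=1$. So the conjectured bound $m/q$ does hold when the periodic orbit uses all $N$ blocks at every stage. A counterexample must have an orbit that skips blocks, in a configuration that cannot be improved by merging the skipped blocks with their neighbors.
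\end{remark}

\section{Isolating a configuration}\label{sec:isolating}

Fix $q\ge2$, and put
\[
e=q-1,\qquad M=2q-1.
\]
Throughout this section we assume that $2e\delta\le1$. Then $1/Q$ and $1/P$ are both less than $1/(2e)$, so $Q,P\ge M$. They are not both equal to $M$, because $4e/M>1$. In particular, every configuration of degree $M$ has a block with more than one point.

\begin{construction}
Let $\cC_q$ be the following configuration of degree $M$. The block $X_0$ has $Q-M+1$ points, the block $Y_e$ has $P-M+1$ points, and every block that is not an integer translate of one of these is a singleton.
\end{construction}

For example, when $q=2$ and $Q=P=5$, one period of $\cC_2$ reads $xxx\,y\,x\,yyy\,x\,y$.

\subsection{A map with many fixed points}

In any configuration, write $U=T_{e,e}$.

\begin{lemma}\label{lem:U}
Consider a configuration of degree $N$.
\begin{enumerate}[nosep,label=\roman*)]
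\item For all $i$ we have $U(i)\le i+M$. Equality holds if and only if $X_i,\dots,X_{i+e-1}$ and $Y_{i+e},\dots,Y_{i+2e-1}$ are all singletons.
\item There is an index $i_0$ with $U(i_0)\le i_0+N$.
\item If $N=M$, then $F=\{i: U(i)=i+M\}$ has at most $q$ elements modulo $M$. It has exactly $q$ if and only if the configuration is $\cC_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) We have $\phi_e(i)\le i+e$, with equality exactly when $X_i,\dots,X_{i+e-1}$ are singletons. The same holds for $\psi_e$ and the blocks of $Y$, and $M=2e+1$.

ii) If not, then $\psi_e\phi_e(i)\ge i+N$ for all $i$. By monotonicity and induction, $\psi_e^n\phi_e^n(0)\ge nN$ for all $n\ge1$. On the other hand, $\xi_i-i/N$ and $\eta_i-i/N$ are bounded, so \eqref{eq:moves} gives
\[
\psi_e^n\phi_e^n(0)/N\le ne/Q+ne/P+O(1).
\]
Hence $e\delta\ge1$, contrary to our assumption.

iii) By i), an index fails to lie in $F$ exactly when it is excluded by a block with more than one point. Modulo $M$, such a block $X_j$ excludes $j-e+1,\dots,j$, and such a block $Y_k$ excludes $k-2e+1,\dots,k-e$. There is at least one such block, so $F$ has at most $M-e=q$ elements modulo $M$. Equality means that all such blocks exclude the same $e$ consecutive residues. This says that, for some $j$, each of them is a translate of $X_j$ or of $Y_{j+e}$. After relabeling so that $j=0$, this is the definition of $\cC_q$.
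\end{proof}

In degree $M$, a high power of $U$ retracts the circle of blocks onto $F$. Composing it with a shift turns the number of points of $F$ into a denominator.

\begin{lemma}\label{lem:V}
Let $K\ge M$, and put $V(i)=U^K(i-1)$. In the configuration $\cC_q$ we have $\rot V=K-1/q$. In every other configuration of degree $M$ we have $\rot V<K-1/q$.
\end{lemma}

\begin{proof}
The map $U_0(i)=U(i)-M$ is nondecreasing. It fixes the points of $F$ and moves every other point to the left. If $F$ is empty, then $U_0^K(i)\le i-K\le i-M$, so $\rot V\le K-1$.

Suppose instead that $F$ has $q'\ge1$ elements modulo $M$. An orbit of $U_0$ cannot cross a fixed point, and it reaches one in fewer than $M$ steps. So $U_0^K(i)$ is the largest element of $F$ that is at most $i$. It follows that $i\mapsto V(i)-KM$ sends each element of $F$ to the preceding one. Therefore $\rot V=K-1/q'$, and Lemma \ref{lem:U}\,iii) finishes the proof.
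\end{proof}

\subsection{Forcing the degree}

Moving back one place from the first point of a block always leads to the preceding block of the same kind. Hence
\[
T_{-1,-1}(i)=i-1
\]
in every configuration. This map has rotation number $-1/N$, so it favors large degree. In contrast, $U$ has rotation number less than $1$ as soon as $N>M$. Together they single out $\cC_q$.

\begin{proposition}[Isolation]\label{prop:isolate}
Let $K\ge M$ and $n=(M-1)^2$. Let $\sigma$ consist of $n$ copies of $(-1,-1)$ followed by $K$ copies of $(e,e)$. Then
\[
R(\sigma)=K-M+2-\frac1q,\qquad L(\sigma)=(Ke-n)\,\delta,
\]
and $\cC_q$ is the only configuration in which $\rot T_\sigma=R(\sigma)$.
\end{proposition}

\begin{proof}
The value of $L(\sigma)$ is immediate. We have $T_\sigma(i)=U^K(i-n)$, and we distinguish three cases according to the degree $N$.

\smallskip\noindent\textit{Case i. $N=M$.}
Since $n=1+(M-2)M$, we have $T_\sigma(i)=V(i)-(M-2)M$. By Lemma \ref{lem:V}, $\rot T_\sigma\le K-M+2-1/q$, with equality exactly for $\cC_q$.

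\smallskip\noindent\textit{Case ii. $N<M$.}
Take $i_0$ as in Lemma \ref{lem:U}\,ii), so that $U^K(i_0)\le i_0+KN$. Since $n\ge(M-1)N$,
\[
T_\sigma(i_0)\le U^K\big(i_0-(M-1)N\big)\le i_0+(K-M+1)N.
\]
Thus $\rot T_\sigma\le K-M+1<K-M+2-1/q$.

\smallskip\noindent\textit{Case iii. $N>M$.}
By Lemma \ref{lem:U}\,i), $T_\sigma(i)\le i+KM-n$ for all $i$. Here $KM-n>0$ and $K+n\ge M^2-M+1$. Therefore
\[
\rot T_\sigma\le\frac{KM-n}{M+1}=K-\frac{K+n}{M+1}\le K-M+2-\frac3{M+1}.
\]
Since $M+1=2q$, this is less than $K-M+2-1/q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Take $r=s=1/5$ and $q=2$. Then $\delta=2/5$, $e=1$, $M=3$ and $n=4$. With $K=20$, Proposition \ref{prop:isolate} gives $R(\sigma)=37/2$ and $L(\sigma)=32/5$. By Lemma \ref{lem:dictionary}, the word $(ba)^{20}(b^4a^4)^4$ has excess $121/10$. It has $h_a=h_b=36$, so its maximal rotation number is $121/10+72/5=53/2$. As $r=s$, we may exchange the names of $a$ and $b$. Finally, $m(w)=24$.
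\end{proof}

\subsection{Quadratic growth}

When $Q=M$, the degree can be forced with far fewer syllables.

\begin{proof}[Proof of Theorem \ref{thm:quadratic}]
Take $Q=M$, $P=M(M-1)$, $r=1/Q$ and $s=1/P$. Then $\delta=1/(M-1)$, so $2e\delta=1$. Let $n=2M-1=4q-3$ and $K=4q+3$. Let $\sigma$ consist of $n$ copies of $(1,-1)$ followed by $K$ copies of $(e,e)$. Its length is $8q$. Since $T_{1,-1}=\phi_1$, we have $T_\sigma=U^K\phi_1^n$.

Every configuration has degree $N\le Q=M$. If $N=M$, all blocks of $X$ are singletons, so $\phi_1(i)=i+1$ and $T_\sigma(i)=V(i)+2M$. By Lemma \ref{lem:V}, the largest value of $\rot T_\sigma$ in this degree is $K+2-1/q$.

If $N<M$, some block $X_{i_1}$ has more than one point, and then $\phi_1(i_1)=i_1$. By periodicity, we may choose the index $i_0$ of Lemma \ref{lem:U}\,ii) in $[i_1,i_1+N)$. Then
\[
T_\sigma(i_1)=U^K(i_1)\le U^K(i_0)\le i_0+KN<i_1+(K+1)N,
\]
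so $\rot T_\sigma\le K+1$.

We conclude that $R(\sigma)=K+2-1/q$. Also $L(\sigma)=K/2+n(1/Q-1/P)<K/2+2$. Hence
\[
R(\sigma)-L(\sigma)>\frac K2-\frac1q>2q=\frac{(8q)^2}{32\,q},
\]
and Lemma \ref{lem:dictionary} provides the word.
\end{proof}

\section{The best constant}\label{sec:best}

We now allow $r$ and $s$ to be arbitrary real numbers. We first extend the upper bound.

\begin{proposition}\label{prop:upperreal}
If $w$ is positive and $R(w;r,s)=p/q$ in lowest terms, then
\[
E(w;r,s)\le\frac{m(w)}q\,\max_{1\le d\le q}\kappa_d\big(\delta(r,s)\big).
\]
\end{proposition}

\begin{proof}
If $r$ and $s$ are rational, combine Lemma \ref{lem:dictionary} with Proposition \ref{prop:upper}. If both are irrational, the right side equals $m(w)$, and we use Theorem \ref{thm:CW}\,i).

By symmetry, the remaining case is that $r$ is rational and $s$ is not. By Theorem \ref{thm:CW}\,ii) and iii), the function $R(w;r,\cdot)$ is continuous from the right and takes values in a discrete set. So $R(w;r,s')=p/q$ for all rational $s'>s$ close enough to $s$. Since $\delta(r,s')\ge\delta(r,s)$ and each $\kappa_d$ is nonincreasing, the rational case bounds $E(w;r,s')$ by the right side above. Now let $s'$ tend to $s$.
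\end{proof}

The examples can be moved to irrational parameters by substituting powers for the generators.

\begin{lemma}[Change of parameters]\label{lem:move}
Let $w$ be positive, let $r_0,s_0$ be rational, and let $\epsilon>0$. Suppose that $r$ is either irrational or equal to $r_0$, and that $s$ is either irrational or equal to $s_0$. Then there is a positive word $w'$ with $m(w')=m(w)$ such that
\[
R(w';r,s)-R(w;r_0,s_0)\in\Z\qquad\text{and}\qquad E(w';r,s)>E(w;r_0,s_0)-\epsilon.
\]
\end{lemma}

\begin{proof}
If $r=r_0$, put $k=1$ and $r_1=r_0$. Otherwise, choose $k\ge1$ so that $kr$ is congruent modulo $1$ to a number $r_1$ slightly greater than $r_0$. Define $l$ and $s_1$ from $s$ in the same way. By Theorem \ref{thm:CW}\,iv), we can make these choices so that
\[
R(w;r_1,s_1)=R(w;r_0,s_0)\qquad\text{and}\qquad E(w;r_1,s_1)>E(w;r_0,s_0)-\epsilon.
\]
Let $w'=w(a^k,b^l)$. By periodicity, it suffices to prove that $R(w';r,s)=R(w;kr,ls)$. The inequality $\le$ follows from the definition of $R$.

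For the reverse inequality, use Lemma \ref{lem:pingpong} and Proposition \ref{prop:model} to pick $f,g$ that attain $R(w;r_0,s_0)$. If $r=r_0$, put $f_1=f$. Otherwise, consider the average $\pi=\frac1n\sum_{j=0}^{n-1}f^j$, which lies in $\Homeo_\Z(\R)$. For large $n$,
\[
\pi(f(x))-\pi(x)=\frac{f^n(x)-x}n<r_1\qquad\text{for all }x.
\]
Put $f_1(x)=\pi^{-1}(\pi(x)+r)$. In both cases $\rot f_1=r$ and $f_1^k\ge f+(kr-r_1)$, where $kr-r_1$ is an integer. Construct $g_1$ from $g$ in the same way. Since $w$ is positive,
\[
\rot w'(f_1,g_1)\ge R(w;r_0,s_0)+h_a(w)(kr-r_1)+h_b(w)(ls-s_1)=R(w;kr,ls).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixedq}]
Write $\delta=\delta(r,s)$. We have
\begin{equation}\label{eq:increment}
\kappa_d(\delta)-\kappa_{d-1}(\delta)=1-2(d-1)\delta.
\end{equation}
So the hypothesis gives $\max_{d\le q}\kappa_d(\delta)=\kappa_q(\delta)$. By Proposition \ref{prop:upperreal}, the supremum is at most $1-(q-1)\delta$.

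For the lower bound, suppose first that $r$ and $s$ are rational. If $q=1$, use the shift sequence $\sigma=((0,0))$. Here $T_\sigma(i)=i+1$, so $R(\sigma)=1$ and $L(\sigma)=0$. If $q\ge2$, use the sequences of Proposition \ref{prop:isolate}. For these, $R(\sigma)$ has denominator $q$, the length is $K+n$, and
\[
\lim_{K\to\infty}\frac{R(\sigma)-L(\sigma)}{K+n}=1-(q-1)\delta.
\]
In both cases, Lemma \ref{lem:dictionary} gives the required words.

In general, replace each irrational member of the pair $(r,s)$ by a rational number with large denominator. This gives $(r_0,s_0)$ with $\delta(r_0,s_0)$ as close to $\delta$ as we like, and in particular with $2(q-1)\delta(r_0,s_0)<1$. Apply the rational case at $(r_0,s_0)$, and then Lemma \ref{lem:move}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:upperreal} gives $C(r,s)\le\sup_d\kappa_d(\delta)$. Theorem \ref{thm:fixedq} gives $C(r,s)\ge\kappa_q(\delta)$ for every $q\ge1$ with $2(q-1)\delta<1$. If $\delta=0$, all $q$ qualify. If $\delta>0$, then by \eqref{eq:increment} the largest such $q$ maximizes $\kappa_q(\delta)$.
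\end{proof}

\section{Further questions}

Theorem \ref{thm:main} finds the best constant when $(r,s)$ is fixed and the word varies. One can instead fix the number of syllables and let everything else vary. By Theorem \ref{thm:quadratic}, a bound of this kind cannot be $o(m^2)$.

\begin{question}
Is there a universal constant $c$ such that $E(w;r,s)\le c\,m(w)^2/q$ whenever $w$ is positive and $R(w;r,s)$ has denominator $q$?
\end{question}

Taking $q=2$, $K=8$ and $r=s=1/17$ in Proposition \ref{prop:isolate} shows that $(ab)^8(a^{16}b^{16})^4$ has excess $205/34>6$, and a maximal rotation number with denominator $2$. So the conjecture already fails for $m=12$.

\begin{question}
What is the least $m$ for which the Refined Slippery Conjecture fails?
\end{question}

\end{document}
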